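# Complete and maximally permissive synthesis of most general winning secure equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak and Schmuck introduced most general winning secure equilibria (GWSE) and gave a sound but incomplete synthesis algorithm for parity games. We give a sound and complete algorithm. For $k$ players, $d$ priorities and $n$ vertices it runs in time $2^{O(dk\log k)}n^{O(1)}$, and it runs in polynomial time for Büchi and co-Büchi objectives. Its output is maximal: no player can be allowed any further strategy. The output also preserves every outcome of a winning secure equilibrium whenever some GWSE does. We prove matching lower bounds; in particular, existence is PSPACE-complete already for three players. This also closes the published complexity gaps for doomsday equilibria and constrained secure equilibria.

## 1. Introduction

### Setting

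A game has $k\ge2$ players and is played on a directed graph $(V,E)$ with $n$ vertices and no dead ends. Player $i$ moves at the vertices of a possibly empty set $V_i$, and these sets partition $V$. Plays and histories are the infinite and finite paths from an initial vertex $v_0$. Player $i$ has an objective $\phi_i$, which is a set of plays.

In a *parity game with $d$ priorities*, $\phi_i$ says that the largest value of $\Omega_i:V\to\mathbb N$ seen infinitely often is even, and each $\Omega_i$ takes at most $d$ values. The case $d\le 2$ covers any mixture of Büchi and co-Büchi objectives.

Put
$$\Phi=\bigcap_i\phi_i,\qquad P_j=\Phi\cup\overline{\phi_j}.$$
Let $\mathrm{Out}(\sigma)$ be the set of plays consistent with a strategy $\sigma$. Let $\mathrm{Win}_i(L)$ be the set of strategies $\sigma$ of player $i$ with $\mathrm{Out}(\sigma)\subseteq L$. Strategies may use infinite memory.

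A profile $\pi$ is a *winning secure equilibrium* (WSE) if its outcome lies in $\Phi$ and, for each $j$, every play consistent with all $\pi_i$, $i\ne j$, lies in $P_j$. Following [NS], a tuple of specifications $(L_1,\dots,L_k)$ is a *GWSE* if

1. $\bigcap_iL_i=\Phi$;
2. every $\mathrm{Win}_i(L_i)$ is nonempty;
3. every profile in $\prod_i\mathrm{Win}_i(L_i)$ is a WSE.

As in [NS], algorithms may present an $\omega$-regular specification as an LTL condition on an extended graph. We use *unfoldings*, meaning products of the graph with a deterministic finite memory. Plays and strategies of an unfolding correspond bijectively to those of the original graph.

Condition 1 does not say how many strategies a GWSE permits, or which plays those strategies produce. We therefore ask for two further properties. A *box* is a nonempty product $S_1\times\dots\times S_k$ of strategy sets that consists of WSE. The box of a GWSE is $\prod_i\mathrm{Win}_i(L_i)$. Call a GWSE

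- **maximal** if its box is not properly contained in any box;
- **lossless** if every outcome of a WSE is the outcome of a profile in its box.

### Previous results

Nayak and Schmuck [NS] give a semi-algorithm for $\omega$-regular objectives, with no guarantee of termination or completeness. Their main theorem gives a sound but incomplete algorithm for parity games. It runs in time $O(k^2|E|(2n+2|E|)^{d+2})$, or in quasi-polynomial time with a quasi-polynomial parity solver. I know of no later complete algorithm, and of no guarantee of maximality or losslessness.

More is known about single strategy profiles.

- Secure equilibria are due to Chatterjee, Henzinger and Jurdziński [CHJ]. The two-player parity case reduces to the generalized parity games classified in [CHP].
- Mizuno, Takata and Seki [MTS] study the existence of a multiplayer secure equilibrium with a prescribed payoff vector. For parity objectives they show that it is in PSPACE, NP-hard and coNP-hard. For Büchi and co-Büchi objectives they show that it is P-hard, and in coNP and NP respectively.
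- Chatterjee, Doyen, Filiot and Raskin [CDFR] leave the same gap for doomsday equilibria with parity objectives: in PSPACE, NP-hard and coNP-hard.
- For the different notion of *strong* secure equilibrium, where coalitions may deviate, constrained existence in parity games is PSPACE-complete [BRSSV, B].

### New results

**Theorem 1.** There is an algorithm for parity games that runs in time $2^{O(dk\log k)}n^{O(1)}$, runs in time polynomial in $n$ and $k$ when $d\le2$, and has the following properties.

- **(a)** It returns a GWSE whenever one exists, which is exactly when a WSE exists. Otherwise it reports that there is none.
- **(b)** The returned GWSE is maximal.
- **(c)** It decides whether a lossless GWSE exists. If so, the returned GWSE is also lossless.

Taking the product with deterministic parity automata gives a terminating algorithm with properties (a)–(c) for all $\omega$-regular objectives.

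**Theorem 2.** Deciding whether a parity game has a GWSE, or equivalently a WSE, has the following complexity.

| | $d\le2$ | fixed $d\ge3$ | $d$ in the input |
|---|---|---|---|
| $k=2$ | P | P | NP-complete |
| fixed $k\ge3$ | P | P | PSPACE-complete |
| $k$ in the input | P | coNP-complete | PSPACE-complete |

Under the Exponential Time Hypothesis (ETH), there is no $2^{o(k\log k)}n^{O(1)}$ algorithm for $d=3$, and no $2^{o(d)}n^{O(1)}$ algorithm for $k=2$.

For WSE, the first row and membership in PSPACE follow from [CHJ, CHP, CDFR, MTS]. The main new entries are PSPACE-hardness for three players and coNP-completeness for fixed $d$.

Our algorithm is not uniformly faster than the incomplete one, and its output can be larger. Some loss of speed is unavoidable: by Theorem 2, a complete algorithm with the time bound of [NS] would give P = NP. Under ETH, the exponent in Theorem 1 is optimal in each parameter when the other is fixed (with $d\ge3$).

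**Corollary 3.** For parity objectives, both the existence of a doomsday equilibrium and the existence of a secure equilibrium with prescribed payoffs are PSPACE-complete, for every fixed $k\ge3$. For Büchi or co-Büchi objectives and any number of players, the latter problem is P-complete.

Section 6 gives a four-vertex game that has a GWSE but on which both procedures of [NS] fail.

## 2. Maximal GWSE

In this section the objectives are arbitrary. Say that a set $J$ of players *explains* a play $\rho$ if
$$\rho\in\Phi,\quad\text{or}\quad |J|\ge2,\quad\text{or}\quad J=\{j\}\text{ and }\rho\notin\phi_j .$$
Every superset of an explaining set also explains $\rho$. A tuple $(O_1,\dots,O_k)$ of sets of plays is *secure* if every play $\rho$ is explained by $\{i:\rho\notin O_i\}$.

**Lemma 4.** Let $S_i$ be nonempty strategy sets and $O_i=\bigcup_{\sigma\in S_i}\mathrm{Out}(\sigma)$. Then $\prod_iS_i$ is a box if and only if $(O_i)$ is secure.

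*Proof.* The outcomes of profiles in the product form the set $\bigcap_iO_i$. The plays consistent with the strategies of all players other than $j$ in some such profile form $\bigcap_{i\ne j}O_i$. So the product is a box exactly when $\bigcap_iO_i\subseteq\Phi$ and $\bigcap_{i\ne j}O_i\subseteq P_j$ for all $j$. This is the definition of security. ∎

Define
$$\mathrm{core}_i(L)=\bigcup_{\sigma\in\mathrm{Win}_i(L)}\mathrm{Out}(\sigma)\subseteq L.$$
This operator is monotone, and $\mathrm{Win}_i(\mathrm{core}_i(L))=\mathrm{Win}_i(L)$. A strategy *wins $L$ from a history $h$* if every play that extends $h$ and follows the strategy after $h$ lies in $L$. Throughout, "after $h$" includes the move made at the last vertex of $h$.

**Lemma 5.** A play $\rho$ lies in $\mathrm{core}_i(L)$ if and only if $\rho\in L$ and player $i$ can win $L$ from every prefix of $\rho$.

*Proof.* A strategy in $\mathrm{Win}_i(L)$ wins $L$ from every history consistent with it. This gives one direction.

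For the other, let player $i$ follow $\rho$. If another player leaves $\rho$ directly after a prefix $h$, let player $i$ switch to a strategy winning $L$ from $h$. The resulting strategy is in $\mathrm{Win}_i(L)$ and is consistent with $\rho$. ∎

A *contract* is a secure tuple with $O_i=\mathrm{core}_i(O_i)\ne\emptyset$ for all $i$. We *saturate* a contract one player at a time, in the familiar way that a rectangle in a relation is extended to a maximal one. For $i=1,\dots,k$ in order, define
$$
\begin{aligned}
J_i(\rho)&=\{j<i:\rho\notin O_j^*\}\cup\{j>i:\rho\notin O_j\},\\
K_i&=\{\rho: J_i(\rho)\text{ explains }\rho\},\\
O_i^*&=\mathrm{core}_i(K_i),\qquad L_i=\Phi\cup O_i^*.
\end{aligned}\tag{1}
$$

**Lemma 6.** For every contract, $O_i\subseteq O_i^*\subseteq L_i\subseteq K_i$ for all $i$, and $(L_i)$ is a maximal GWSE. The outcomes of its box are the plays in $\bigcap_iO_i^*$.

*Proof.* We show by induction that $\mathcal O^i=(O_1^*,\dots,O_i^*,O_{i+1},\dots,O_k)$ is secure. This holds for $i=0$.

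Assume that $\mathcal O^{i-1}$ is secure. If $\rho\in O_i$, then $J_i(\rho)$ is exactly the set of components of $\mathcal O^{i-1}$ that omit $\rho$. Hence $O_i\subseteq K_i$, and taking cores gives $O_i\subseteq O_i^*$.

Now consider any play $\rho$. If $\rho\in O_i^*$, the components of $\mathcal O^i$ that omit it form $J_i(\rho)$, which explains it because $O_i^*\subseteq K_i$. If $\rho\notin O_i^*$, the same components omit it in $\mathcal O^{i}$ as in $\mathcal O^{i-1}$. So $\mathcal O^i$ is secure.

Since $\Phi\subseteq K_i$, we have $O_i^*\subseteq L_i\subseteq K_i$. Thus $\mathrm{Win}_i(L_i)=\mathrm{Win}_i(K_i)$, and the plays consistent with these strategies form the nonempty set $O_i^*$. By Lemma 4, $\prod_i\mathrm{Win}_i(L_i)$ is a box, and its outcomes form $\bigcap_iO_i^*\subseteq\Phi$. Also $\bigcap_iL_i=\Phi\cup\bigcap_iO_i^*=\Phi$. So $(L_i)$ is a GWSE.

Suppose a box containing this one allows player $i$ a strategy $\sigma$. Then $\{\sigma\}\times\prod_{j\ne i}\mathrm{Win}_j(L_j)$ is a box. By Lemma 4, each $\rho\in\mathrm{Out}(\sigma)$ is explained by $\{j\ne i:\rho\notin O_j^*\}$, which is a subset of $J_i(\rho)$. Hence $\sigma\in\mathrm{Win}_i(K_i)=\mathrm{Win}_i(L_i)$. ∎

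**Corollary 7.** Every box is contained in the box of a maximal GWSE. In particular, a GWSE exists if and only if a WSE exists. If the objectives are $\omega$-regular, then from any $\omega$-regular GWSE one can compute a maximal $\omega$-regular GWSE whose box contains the given one.

*Proof.* For a box, the sets $O_i$ of Lemma 4 form a contract, because $S_i\subseteq\mathrm{Win}_i(O_i)$. Apply Lemma 6. A single WSE is a box.

For the last claim, the contract consists of the cores of the given specifications, and (1) uses only cores and Boolean operations. By Lemma 5, the core of an $\omega$-regular set is effectively $\omega$-regular: solve the product game with a deterministic parity automaton, and require the play to stay in the winning region. ∎

Thus any output of [NS] can be made maximal without losing a strategy. Section 4 shows that, for parity games, the existence of a WSE always gives an $\omega$-regular GWSE.

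## 3. Lossless GWSE

From now on the objectives are parity conditions, so they are independent of finite prefixes. Let $W_j$ be the set of vertices from which the players other than $j$ can jointly enforce $P_j$. Put $W=\bigcap_jW_j$. Let $Z$ be the set of vertices from which some infinite path inside $W$ satisfies $\Phi$.

The next lemma is the standard retaliation argument; compare [CHJ] and [MTS, Theorem 1].

**Lemma 8.** A play is the outcome of a WSE if and only if it lies in $\Phi$ and stays in $W$. Hence a WSE exists if and only if $v_0\in Z$.

*Proof.* In a WSE, the players other than $j$ enforce $P_j$ from every prefix of the outcome. So the outcome stays in $W$.

Conversely, let everyone follow a play of $\Phi$ that stays in $W$. If the first departure from it happens at $u\in V_j$, let the other players switch to strategies enforcing $P_j$ from $u$. This profile is a WSE. ∎

For $T\subseteq V$, let $H_T$ be the set of histories whose vertices after the first all lie in $T$. Thus $H_\emptyset=\{v_0\}$. If $v_0\in Z$, then $H_Z$ is exactly the set of prefixes of WSE outcomes, by Lemma 8.

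Fix a profile $\pi$. A move is a *deviation* if it differs from the move that $\pi$ prescribes at that history. Let $D_h(\rho)$ be the set of players who deviate in $\rho$ after its prefix $h$. Call $\pi$ *$T$-robust* if $D_h(\rho)$ explains $\rho$ for all $h\in H_T$ and all plays $\rho$ extending $h$. This says that $\pi$ is a WSE after every history in $H_T$. In particular, the $\emptyset$-robust profiles are the WSE.

We attach a *ledger* to each history $g$.

- If $g\in H_T$, the ledger is a symbol $*$, which contains no player.
- Otherwise, let $h$ be the longest prefix of $g$ in $H_T$. The ledger is the set of the first two distinct players who deviate in $g$ after $h$, or of all such players if there are fewer than two.

The ledger has $O(k^2)$ possible values, can be updated move by move, and stabilizes along every play. Let $\beta(\rho)$ be its final value if that value is not $*$. If the ledger stays $*$, let $\beta(\rho)$ be the set of players who deviate infinitely often.

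**Lemma 9.** A profile $\pi$ is $T$-robust if and only if $\beta(\rho)$ explains every play $\rho$. In that case the sets
$$O_i=\{\rho:i\notin\beta(\rho)\}\tag{2}$$
form a contract, and $\pi_i$ wins $O_i$ from every history whose ledger does not contain $i$.

*Proof.* We have $\beta(\rho)\subseteq D_h(\rho)$ for every prefix $h\in H_T$ of $\rho$. This gives the "if" direction.

For the converse, note that either $|\beta(\rho)|\ge2$ or $\beta(\rho)=D_h(\rho)$ for some prefix $h\in H_T$. Indeed, take the longest such prefix, or a sufficiently long one if there is no longest.

Suppose $i$ is not in the ledger of a history and follows $\pi_i$ from then on. Then $i$ never enters the ledger and deviates only finitely often, so the play is in $O_i$. This applies to $v_0$ and to every prefix of a play in $O_i$. By Lemma 5, $O_i=\mathrm{core}_i(O_i)\neq\emptyset$. Finally, $\{i:\rho\notin O_i\}=\beta(\rho)$, so the tuple is secure. ∎

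**Proposition 10.** Suppose $v_0\in Z$. A lossless GWSE exists if and only if a $Z$-robust profile exists. For any $Z$-robust profile, saturating (2) gives a GWSE that is both maximal and lossless.

*Proof.* Let $\pi$ be $Z$-robust, and saturate (2) with $T=Z$. The result is maximal by Lemma 6. Let $\rho$ be a WSE outcome. Then $\rho\in\Phi\subseteq K_i$. Every prefix of $\rho$ has ledger $*$, so $\pi_i$ wins $O_i\subseteq K_i$ from it. By Lemma 5, $\rho\in O_i^*$ for every $i$. By Lemma 6, the GWSE is lossless.

Conversely, let $\prod_iS_i$ be the box of a lossless GWSE. For each $h\in H_Z$, choose a profile $\sigma^h$ in the box whose outcome extends $h$. For each player $i$ and history $g$, define an *anchor* $a_i(g)\in H_Z$ by $a_i(v_0)=v_0$ and
$$
a_i(gv)=\begin{cases}gv&\text{if }gv\in H_Z,\ g\text{ ends in }V_i,\text{ and }v\ne\sigma_i^{a_i(g)}(g),\\ a_i(g)&\text{otherwise.}\end{cases}
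$$
Put $\pi_i(g)=\sigma_i^{a_i(g)}(g)$. So the anchor of player $i$ changes only when $i$ deviates from $\pi_i$. By induction on length, every $h\in H_Z$ is consistent with $\sigma_i^{a_i(h)}$.

Let $\rho$ extend $h\in H_Z$, and let $i\notin D_h(\rho)$. The anchor of $i$ does not change after $h$, so $\rho\in\mathrm{Out}(\sigma_i^{a_i(h)})$. Therefore $D_h(\rho)$ contains every player $i$ for whom $\rho$ is consistent with no strategy in $S_i$. By Lemma 4, $D_h(\rho)$ explains $\rho$. So $\pi$ is $Z$-robust. ∎

## 4. Proof of Theorem 1

### The algorithm

We find robust profiles with a Prover–Challenger game, a standard device for equilibrium problems (see, for example, [B]).

The game $\Gamma_T$ starts at $(v_0,*)$. At a position $(u,\ell)$, where $\ell$ is a ledger value, Prover proposes a successor $w$ of $u$. Challenger then chooses the actual successor $v$. The move counts as a deviation by the owner of $u$ if $v\ne w$, and the ledger is updated accordingly. Prover wins if the resulting play $\rho$ is explained by $\beta(\rho)$.

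Once a Prover strategy is fixed, her earlier proposals are determined by the sequence of vertices. So Prover strategies correspond to profiles. By Lemma 9, winning Prover strategies correspond to $T$-robust profiles.

The algorithm has three steps.

1. Compute $W$ and $Z$. If $v_0\notin Z$, report that no GWSE exists.
2. Solve $\Gamma_Z$. If Prover wins, set $T=Z$. Otherwise report that no lossless GWSE exists and set $T=\emptyset$. Compute a finite-memory winning Prover strategy $\pi$ in $\Gamma_T$.
3. Saturate the contract (2), and return $(L_i)$.

In step 2, Prover wins $\Gamma_\emptyset$ because a WSE exists. Properties (a)–(c) follow from Lemmas 6, 8 and 9 and Proposition 10. It remains to implement the steps within the time bounds.

### Saturation increases the number of states at most fourfold

Let $\mathcal U_0$ be the unfolding that records the ledger and the memory of $\pi$. Each of its edges determines whether the move is a deviation.

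Say that player $j$ is *flagged* at a history if $j$ cannot win $K_j$ from some prefix of that history. By Lemma 5,
$$O_j^*=K_j\cap\{\rho: j\text{ is never flagged along }\rho\}.\tag{3}$$
By Lemma 9 and the inclusion $O_j\subseteq K_j$, every flagged player belongs to the ledger. So each ledger value admits at most four sets of flagged players.

We claim that membership of $\rho$ in $K_i$ is determined by the following data:

- the players $j<i$ who are eventually flagged;
- the set $\beta'$ of the two largest members of $\beta(\rho)$, or all members if there are fewer than two;
- whether $\rho$ lies in $\Phi$, and in $\phi_j$ for $j\in\beta'$.

To see this, note first that if $|\beta'|=2$ and $i<\min\beta'$, then $\beta'\subseteq J_i(\rho)$, so $\rho\in K_i$. A player $j\in\beta(\rho)\setminus\beta'$ can exist only if the ledger stays $*$. Such a player is never flagged and satisfies $j<\min\beta'$, so $\rho\in O_j^*$ by (3). For $j\notin\beta(\rho)$ we have $\rho\in O_j\subseteq O_j^*$. Hence $J_i(\rho)\subseteq\beta'$ for all remaining $i$. These sets are computed from the listed data by applying (1) and (3) to the members of $\beta'$ in increasing order. This proves the claim.

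Now suppose we have built $\mathcal U_{i-1}$, the reachable part of $\mathcal U_0$ extended with the flags of the players $j<i$. Distinguish cases on the final ledger, the final flags and $\beta'$. By the claim, $K_i$ is then a Boolean combination of polynomially many (in $k$ and $d$) conditions of the form "this set of edges of $\mathcal U_{i-1}$ is visited infinitely often".

Consequently, whether player $i$ can win $K_i$ from a history depends only on the state reached. The answer is yes when the ledger is $*$. The other states form a subgame, and solving it tells us when to flag $i$. This yields $\mathcal U_i$, with $|\mathcal U_i|\le4|\mathcal U_0|$ for every $i$. Finally, by (3), each $L_i$ is an LTL condition on $\mathcal U_k$ of the same form.

### Solving the zero-sum games

We use the fact that a zero-sum parity game with $M$ vertices and $p$ priorities can be solved, with positional winning strategies, in time $(2^pM)^{O(1)}$ [CJKLS, JL]. The next lemma is the latest appearance record of [GH], restricted to orders that respect chains. Similar bounds for multidimensional parity games appear in [CJKLS].

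**Lemma 11.** Consider a zero-sum game with $N$ vertices and the following properties.

- Each vertex has a *mode*, and the mode stabilizes along every play.
- There are $r$ colours, partitioned into $c$ linearly ordered chains. Each edge carries an initial segment of each chain.
- The winner is a function of the final mode and the set of colours seen infinitely often.

Then the winning region, and a winning strategy with at most $c^r$ memory states, can be computed with $(N(2c)^r)^{O(1)}$ steps and evaluations of that function.

*Proof.* Keep a list of all colours that respects the order of each chain. Such a list is determined by the chain occupying each position, so there are at most $c^r$ lists.

On each edge, let $t$ be the last position holding a colour of that edge, with $t=0$ if there is none. Emit priority $2t$ if the first $t$ colours and the current mode are winning, and $2t+1$ otherwise. Then move the colours of the edge to the front, keeping their relative order. The list still respects the chains, because the edge carries initial segments.

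Let $I$ be the set of colours seen infinitely often. Eventually $I$ occupies the first $|I|$ positions, so $t\le|I|$. If $I\neq\emptyset$, the colour at position $|I|$ stays there until it is next seen. So $t=|I|$ infinitely often, and the emitted parity condition gives the correct winner. Solve the product parity game, which has at most $2r+2$ priorities. ∎

We must solve three kinds of games: those for the conditions $P_j$, the games $\Gamma_T$, and the subgames for the conditions $K_i$. The mode consists of the ledger and the flags, where these are present. Computing $Z$ from $W$ is a Streett nonemptiness problem and takes polynomial time [EL].

*General $d$.* For each player $i$, use a chain of colours $(i,t)$, where $t$ ranges over the values of $\Omega_i$. A move into $v$ carries those with $t\le\Omega_i(v)$. Add a one-element chain "$i$ deviates" for each $i$. Then $c=2k$ and $r\le k(d+1)$. By Lemma 11, the size of $\mathcal U_0$ and the total running time are $2^{O(dk\log k)}n^{O(1)}$.

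*The case $d\le2$.* Each $\phi_i$ says that a set $R_i$ is visited infinitely often, or that it is visited finitely often. Add a round-robin counter for the Büchi sets. Then $\Phi$ is determined by two colours: "the counter completes a round" and "some co-Büchi set is visited". The remaining information also needs only a bounded number of colours.

- For $P_j$, add one colour for $R_j$.
- When the ledger is not $*$, only the objectives of its members matter. Add one colour for the set of its smaller member and one for the set of its larger member.
- In $\Gamma_T$ with ledger $*$, store the last deviator $a$. Use four colours: "$a$ changes", "a deviation occurs", "$R_a$ is visited", and "$\phi_a$ is a Büchi objective". If the first occurs infinitely often, then $|\beta(\rho)|\ge2$. Otherwise $a$ stabilizes, and the other three colours determine whether $\beta(\rho)$ is $\emptyset$ or $\{a\}$, and whether $\phi_a$ holds.

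Each graph grows by a factor $O(k^2)$. Apply Lemma 11 with a bounded number of one-element chains. All steps take polynomial time, which completes the proof of Theorem 1. ∎

## 5. Complexity

### Three parity conditions are PSPACE-hard

The following reduction combines the clause–literal graph used for generalized parity games in [CHP] with the assignment-flipping strategies of Hunter and Dawar [HD]. The new point is that three parity conditions, in the particular shape below, suffice.

**Proposition 12.** Given a zero-sum game between Eve and Adam and parity conditions $A,B,C$, it is PSPACE-hard to decide whether Eve can enforce $A\cup(B\cap C)$.

*Proof.* Take a quantified Boolean formula $Q_Nx_N\cdots Q_1x_1\,\theta$, where $\theta$ is a nonempty conjunction of nonempty clauses. Eve *owns* the existential variables, and Adam owns the universal ones.

The game starts at a hub. There Adam chooses a clause, Eve chooses a literal of that clause, and the play returns to the hub. The hub and the clause vertices have priority $0$ in all three conditions. The literal vertices have the following priorities.

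| $Q_t$ | literal | $A$ | $B$ | $C$ |
|---|---|---|---|---|
| $\exists$ | $x_t$ | $4t+1$ | $4t$ | $4t$ |
| $\exists$ | $\neg x_t$ | $4t$ | $4t+1$ | $4t$ |
| $\forall$ | $x_t$ | $4t+1$ | $4t+2$ | $4t+1$ |
| $\forall$ | $\neg x_t$ | $4t+1$ | $4t+1$ | $4t+2$ |

For a play, let $t$ be the largest index such that a literal of $x_t$ is visited infinitely often. If $Q_t=\exists$, then $A\cup(B\cap C)$ holds exactly when only one literal of $x_t$ recurs. If $Q_t=\forall$, it holds exactly when both recur. So in both cases:

> The owner of $x_t$ wins if and only if exactly one literal of $x_t$ is visited infinitely often.

Let $X$ be Eve if the formula is true, and Adam if it is false. We show that $X$ wins.

Player $X$ has Skolem functions that determine each of $X$'s variables from the variables of larger index. Every assignment conforming to them satisfies $\theta$ if $X$ is Eve, and falsifies $\theta$ if $X$ is Adam. Player $X$ maintains a conforming assignment $\alpha$ and plays as follows.

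- If $X$ is Eve, she chooses a literal that is true under $\alpha$.
- If $X$ is Adam, he chooses a clause that is false under $\alpha$. The literal visited is then false under $\alpha$.
- After a visit to a literal of an opponent's variable $x_u$, player $X$ flips $\alpha(x_u)$ and recomputes $X$'s own variables of smaller index. After other visits, $\alpha$ is unchanged.

In either case, the value of a variable under $\alpha$ determines which of its two literals can be visited.

Consider a resulting play and its index $t$. Eventually no literal of larger index is visited, so the values of all larger variables are constant. If $X$ owns $x_t$, then $\alpha(x_t)$ is eventually constant too, and exactly one of its literals recurs. If the opponent owns $x_t$, then $\alpha(x_t)$ changes exactly at the visits to its literals, so both literals recur. In both cases $X$ wins. ∎

If all quantifiers are existential, then $C$ always holds. We recover the reduction of [CHP] from satisfiability to games with objective $A\cup B$, with $O(N)$ priorities.

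### Lower bounds in Theorem 2

**Lemma 13.** Take a zero-sum game in which Eve's objective is $A\cup\bigcap_{l=1}^mB_l$, for parity conditions $A,B_1,\dots,B_m$. By adding two vertices one obtains an $(m+1)$-player parity game that has a WSE if and only if Eve wins.

*Proof.* Give Adam's vertices to player 1 and Eve's vertices to player 2. Set $\phi_1=\overline A$ and $\phi_{l+1}=B_l$. Add a sink $g$ at which all objectives hold. Add a new initial vertex, owned by player 1, with edges to $g$ and to the old initial vertex.

On plays that enter the old graph, $P_1$ is exactly Eve's objective. So in any WSE, player 2's strategy gives a winning strategy for Eve. Conversely, if player 2 uses such a strategy and player 1 moves to $g$, the profile is a WSE. ∎

By Theorem 1(a), the same reduction applies to GWSE. We use it three times.

- With $m=2$, Proposition 12 gives PSPACE-hardness for three players. Further players can be added with no vertices and trivial objectives.
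- With $m=1$, the existential case gives NP-hardness for two players. Since $d=O(N)$, a $2^{o(d)}n^{O(1)}$ algorithm would contradict ETH.
- With $A=\emptyset$ and each $B_l$ a Streett pair, three priorities suffice. Streett games with $m$ pairs are coNP-hard [EJ]. Under ETH they cannot be solved in time $2^{o(m\log m)}n^{O(1)}$, by the bound for their complements, Rabin games [CJKLS, CPPST].

*Remark.* The arXiv version of [CPPST] also states a $2^{o(d\log d)}$ lower bound for two parity conditions, leaving the verification to the reader. We do not use that statement. Under ETH it is incompatible with the $2^{O(d)}n^{O(1)}$ bound that Lemma 11 gives for two chains.

### Upper bounds in Theorem 2

The entries P follow from Theorem 1. For the others we use Lemma 8. Existence of a WSE can be decided from $W$ in polynomial time, and the answer is monotone in $W$. It therefore suffices to place the question "$v\in W_j$?" in PSPACE, NP or coNP, as appropriate.

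Games whose winning condition is a Boolean formula over the vertices visited infinitely often are in PSPACE [HD]. This covers the general case. For $k=2$, the condition $P_j$ is a union of two parity conditions. It is therefore a Rabin condition, and the question is in NP [EJ].

Now fix $d$. By determinacy, $v\notin W_j$ exactly when player $j$ can enforce $\phi_j\setminus\Phi$ from $v$. We show that $n^d$ memory states suffice for this.

Let $\mathcal F$ be the family of nonempty sets $Y\subseteq V$ such that $\max\Omega_j(Y)$ is even and some $\max\Omega_l(Y)$ is odd. The *children* of $Y$ are its maximal nonempty subsets whose membership in $\mathcal F$ is opposite to that of $Y$. Put $\mu(Y)=1$ if $Y$ has no children. Otherwise let $\mu(Y)$ be the sum of $\mu$ over the children if $Y\in\mathcal F$, and the maximum if $Y\notin\mathcal F$. By [DJW], a player who can enforce the Muller condition $\mathcal F$ can do so with $\mu(V)$ memory states.

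We claim that $\mu(Y)\le s^a$, where $s=|Y|$ and $a=|\Omega_j(Y)|$. Use induction on $s$. Only the case where $Y\in\mathcal F$ has children needs an argument.

The sets outside $\mathcal F$ form the union of two families: those with $\max\Omega_j$ odd, and those with every $\max\Omega_l$ even. Each family is closed under unions. So $Y$ has at most one child in each family. A child in the first family omits the largest $\Omega_j$-value of $Y$. Hence
$$\mu(Y)\le(s-1)^{a-1}+(s-1)^a\le s^a .$$

To certify $v\notin W_j$, guess a strategy for player $j$ with at most $n^d$ memory states. In its product with the graph, check that no path from $v$ violates $\phi_j$ and that none satisfies $\Phi$. Both checks are Streett emptiness tests and take polynomial time. So "$v\in W_j$?" is in coNP, and Theorem 2 is proved. ∎

### Proof of Corollary 3

Membership in PSPACE is proved in [CDFR] and [MTS]. A WSE is a secure equilibrium with payoff $(1,\dots,1)$, so Theorem 2 gives hardness for secure equilibria.

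A *doomsday equilibrium* is a profile with outcome in $\Phi$ such that, for every $i$,
$$\mathrm{Out}(\pi_i)\subseteq\phi_i\cup\bigcap_j\overline{\phi_j}.$$
Start from the game of Proposition 12. Give Eve's vertices to player 1 and Adam's vertices to player 2. Set $\phi_1=A$, $\phi_2=\overline B$ and $\phi_3=\dots=\phi_k=\overline C$. Add an initial path $s_2\to\dots\to s_k\to\text{hub}$, where player $j$ owns $s_j$. Each $s_j$ also has an edge to a sink at which all objectives hold.

Each player $j\ge2$ can force the sink alone. Doing so meets that player's requirement and puts the outcome in $\Phi$. Player 1's requirement is exactly to enforce $A\cup(B\cap C)$ from the hub. So a doomsday equilibrium exists if and only if Eve wins.

Finally, let $d\le2$, and let $I$ be the set of prescribed winners. By [MTS, Theorem 1], the secure equilibrium problem reduces to $k+1$ zero-sum games on the graph or a subgraph. Each winning condition is a Boolean combination of $\bigcap_{i\in I}\phi_i$, of $\bigcap_{i\notin I}\overline{\phi_i}$, and of at most one further $\phi_j$. Two round-robin counters express such a condition with five colours, so Lemma 11 gives polynomial time. P-hardness is proved in [MTS]. ∎

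## 6. An example

Let player 2 own the initial vertex $a$, and let player 1 own a vertex $b$. Let $g$ and $s$ be sinks with self-loops. The other edges are
$$a\to g,\qquad a\to b,\qquad b\to a,\qquad b\to s.$$
Player 1 wants to visit $g$ infinitely often. Player 2 wants to visit $\{a,g\}$ infinitely often. The profile $a\to g$, $b\to s$ is a WSE, so Theorem 1 returns a maximal GWSE.

The play $(ab)^\omega$ satisfies only player 2's objective. So in every WSE, player 1's strategy is consistent with some play $(ab)^ms^\omega$.

**Both procedures of [NS] fail on this game.** Their first test fails, because player 1 cannot enforce $\phi_1$ alone. The assumption routine of [AMNS] then forbids the edge $b\to s$, since $\phi_1$ is unsatisfiable from $s$. Later iterations only strengthen the assumptions. No strategy respecting this prohibition belongs to a WSE. Since the procedures are sound, they cannot return a specification profile.

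**The guarantees in Theorem 1 cannot be replaced by "always lossless" or "greatest".** Here $W=V$, so every play $(ab)^mag^\omega$ is a WSE outcome. Any box contains a strategy of player 1 consistent with $(ab)^ms^\omega$ for some $m$. The box then contains no strategy of player 2 consistent with $(ab)^m$, so it omits the outcome $(ab)^mag^\omega$. Hence no GWSE is lossless. By Corollary 7, every WSE belongs to the box of some GWSE, so no GWSE has a box containing all the others.
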